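\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\HH}{{}^H_H\mathcal{YD}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}

\title{Cartan Graphs of Nichols Algebras of Subexponential Growth over Coquasi-Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Liu attach a Cartan graph to a tuple of finite-dimensional simple Yetter--Drinfeld modules over a coquasi-Hopf algebra, provided that the tuple admits all reflections. For connected tuples of rank at least three, we show that this hypothesis is automatic unless the Nichols algebra grows exponentially. In that case the Cartan entries are bounded by an absolute constant, and every proper subtuple has a finite Cartan graph. The whole Cartan graph is then finite or affine if it has finitely many points, as it does over every finite-dimensional coquasi-Hopf algebra, or if the rank is at least ten. No assumption is made on the type of the braiding.
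\end{abstract}

\section{Introduction}

\subsection{Notation}
\begin{itemize}
\item The ground field is algebraically closed of characteristic zero, and $H$ is a coquasi-Hopf algebra with bijective antipode. The finite-dimensional objects of $\HH$ form a rigid braided category $\C$. Associators are suppressed, and \emph{factor} means composition factor.
\item A \emph{tuple} is a family $M=(M_i)_{i\in\I}$ of simple objects of $\C$, where $\I=\{1,\dots,\theta\}$. Its Nichols algebra $\B(M)$ is $\N^\theta$-graded by $\deg M_i=\alpha_i$. We write $M_J$ for the subtuple indexed by $J$, $|\gamma|$ for the coordinate sum of $\gamma$, and $\leq$ for the coordinatewise order.
\item Objects $X,Y$ are \emph{adjacent}, written $X\sim Y$, if $c_{Y,X}c_{X,Y}\neq\id$. A tuple is \emph{connected} if the adjacency graph of its components is connected.
\item $M$ is \emph{subexponential} if $\dim\B(M)(n)\leq e^{o(n)}$. Otherwise $\B(M)$ has exponential growth.
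\end{itemize}

\subsection{From finite dimension to subexponential growth}
Reflections of tuples of simple Yetter--Drinfeld modules over Hopf algebras were introduced in \cite{AHS}; see \cite{HS} for the resulting theory. The main theorem of Li and Liu \cite[Theorem~A]{LL} carries this theory to coquasi-Hopf algebras: if $M$ admits all reflections, then $\G(M)$ is a Cartan graph. See also \cite{Li1}, and \cite{Li2} for reflections in general braided categories.

This theorem leaves two questions. When do all reflections exist, and which Cartan graphs arise? In \cite{LL} both are answered for tensor decomposable Nichols algebras, in particular for finite-dimensional ones. Over Hopf algebras they are answered in \cite{AHV} under a chain condition. For diagonal braidings they are answered in \cite{AAH,AG1,AG2} when the Gelfand--Kirillov dimension is finite. In each case the Cartan graph is finite, so these results do not reach affine Nichols algebras. Heckenberger and F.~Li \cite{HL} do reach them, for semi-generic diagonal braidings that are assumed to admit all reflections.

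For Kac--Moody algebras, exponential growth is what separates the indefinite types from the finite and affine ones \cite{Kac}. We study the two questions under the corresponding hypothesis.

\subsection{Reflections and Cartan graphs}
Our first result removes the reflection hypothesis of \cite[Theorem~A]{LL}, in connected rank at least three, for all Nichols algebras that do not grow exponentially.

\medskip
\noindent\textbf{Theorem A.} \emph{(Theorem~\ref{thmA})}
Let $M$ be a connected subexponential tuple with $\theta\geq3$. Then $M$ admits all reflections, so that $\G(M)$ is a Cartan graph. Its Cartan entries are bounded by a constant independent of $H$, $M$ and $\theta$.
\medskip

The next two results describe this Cartan graph. As in \cite{CMW,LL}, a Cartan graph is \emph{affine} if its open Tits cone is a half-space.

\medskip
\noindent\textbf{Theorem B.} \emph{(Theorem~\ref{thmB})}
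For $M$ as in Theorem~A, every proper subtuple of every iterated reflection of $M$ has a finite Cartan graph.

\medskip
\noindent\textbf{Theorem C.} \emph{(Theorems~\ref{thmC1} and~\ref{thmC2})}
Let $M$ be as in Theorem~A. If $\G(M)$ has finitely many points, or if $\theta\geq10$, then $\G(M)$ is finite or affine.
\medskip

The first condition in Theorem~C always holds when $\dim H<\infty$, and the affine case does occur (Section~\ref{sec:app}). We do not settle rank two. Nor do we settle Theorem~C for graphs with infinitely many points and $3\leq\theta\leq9$, and we do not claim its converse.

\subsection{The method}
We attach a Nichols algebra to every linear subspace of $\R^\theta$. This gives a notion of root that needs no reflections and includes imaginary roots. The construction adapts the hyperplane subquotients used for diagonal braidings in \cite{AAH,AG1}. It combines them with iterated associated graded Hopf algebras, as in \cite{We}; an earlier factorization of this kind is in \cite{GH}.

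Two further tools drive the proofs. First, generators of a coideal subalgebra in pairwise incomparable degrees form a tuple that inherits subexponential growth (Proposition~\ref{antichain}). Second, a component adjacent to $80$ others forces exponential growth (Proposition~\ref{star}). The main work is to produce such a star among those generators.

\subsection{Organization of the paper}
Section~2 lists the results we quote and the basic properties of adjacency. Section~3 introduces roots and proves the two tools. Theorems~A and~B are proved in Section~4, and Theorem~C in Section~5. Section~6 contains applications.

\section{Preliminaries}

\subsection{Reflections}
For simple $X,Y$, put $[X,Y]_t=(\ad X)^t(Y)\subseteq\B(X\oplus Y)$. For $t\geq1$ it is a quotient of $X\ot[X,Y]_{t-1}$, and $[X,Y]_1\neq0$ if and only if $X\sim Y$. We use the following results from \cite[Sections~3, 4, 6 and~7]{LL}.

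\begin{enumerate}
\item[(P1)] For $J\subseteq\I$, the left coideal subalgebra $K_J=\B(M)^{\operatorname{co}\B(M_J)}$ satisfies $K_J\ot\B(M_J)\cong\B(M)$. The objects $L_j=\ad\B(M_J)(M_j)$, $j\notin J$, are simple Yetter--Drinfeld modules over $\B(M_J)\#H$, which is a coquasi-Hopf algebra with bijective antipode. Moreover, $K_J$ is the Nichols algebra of $\bigoplus_{j\notin J}L_j$.
\item[(P2)] $M$ admits the $i$-th reflection if, for each $j\neq i$, there is a largest $t=-a_{ij}$ with $[M_i,M_j]_t\neq0$. Then $R_i(M)$ has the simple components $M_i^*$ and $[M_i,M_j]_{-a_{ij}}$. It admits the $i$-th reflection with the same $a_{ij}$, and $R_i^2(M)\cong M$. If its components are given the degrees $-\alpha_i$ and $\alpha_j-a_{ij}\alpha_i$, then $\B(R_i(M))\cong K_{\{i\}}\ot\B(M_i^*)$ as graded objects.
\item[(P3)] If $M$ admits all reflections, then $\G(M)$ is a Cartan graph whose points are the isomorphism classes of iterated reflections of $M$. If it is finite, that is, has finitely many real roots, then $\B(M)\cong\bigotimes_\beta\B(M_\beta)$ as graded objects. Here $\beta$ runs over the positive real roots, and $M_\beta$ is simple of degree $\beta$.
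\item[(P4)] $\B(V^*)$ is the graded dual of $\B(V)$.
\end{enumerate}

Let $L=L_j$ be as in (P1). For $i\in J$, let $\ad_i:M_i\ot L\to L$ and $\partial_i:L\to M_i\ot L$ be the components of the action and coaction. In degree one, the Yetter--Drinfeld condition reads
\begin{equation}\label{YD}
\partial_i\ad_k-(\id\ot\ad_k)(c_{M_k,M_i}\ot\id)(\id\ot\partial_i)=
\begin{cases}\id-c_{L,M_i}c_{M_i,L},&i=k,\\0,&i\neq k.\end{cases}
\end{equation}

\subsection{Adjacency}
The class $\langle X_1,\dots,X_r\rangle$ \emph{generated} by objects $X_i$ of $\C$ is their closure under finite direct sums, tensor products, duals and subquotients.

\begin{lemma}\label{adj}
Let $X,Y$ be simple.
\begin{enumerate}
\item[(1)] An object adjacent to a member of $\langle X_1,\dots,X_r\rangle$ is adjacent to some $X_i$.
\item[(2)] A nonzero morphism $X\ot A\to A'$ in $\C$ yields a nonzero morphism $X\ot Z\to Z'$ for some factors $Z$ of $A$ and $Z'$ of $A'$. Any two of $X,Z,Z'$ generate the third.
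\item[(3)] If $X\sim Y$, there are $t\in\{1,2\}$ and a factor $Z$ of $[X,Y]_t$ with $Z\sim X$ and $Y\in\langle X,Z\rangle$.
\item[(4)] In the setting of \eqref{YD}, suppose that $M_i$ is adjacent to a factor of $L(\gamma)$. Then $\ad_i$ is nonzero on $M_i\ot L(\gamma)$ or on $M_i\ot L(\gamma-\alpha_i)$.
\item[(5)] Reflections preserve the class generated by a tuple, connectedness, and subexponential growth.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The centralizer of an object is closed under the four operations.

(2) Choose composition series. Take the first term of the series of $A$ on which the morphism is nonzero, and then the first term of the series of $A'$ containing its image. The last assertion follows by transposing $X\ot Z\to Z'$ and using simplicity.

(3) If $[X,Y]_2=0$, then $Z=[X,Y]_1$ works by (P2). Otherwise let $Z_2$ be a simple quotient of $[X,Y]_2$. It is a quotient of $X\ot X\ot Y$, so $Y\in\langle X,Z_2\rangle$. By (2), some factor $Z_1$ of $[X,Y]_1$ satisfies $\langle X,Z_1\rangle=\langle X,Z_2\rangle=\langle Z_1,Z_2\rangle$. This class contains $Y$, so $X$ is adjacent to $Z_1$ or $Z_2$.

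(4) Otherwise the left side of \eqref{YD} with $k=i$ vanishes on $M_i\ot L(\gamma)$.

(5) We have $R_i(M)_j\in\langle M_i,M_j\rangle$, and $R_i(M)_j=M_j$ if $j\neq i$ and $M_j\not\sim M_i$. Together with $R_i^2(M)\cong M$, this gives the first two claims. The total degrees of $M$ and of $R_i(M)$ are both comparable, on $K_{\{i\}}$, to its degree as a Nichols algebra. So the third claim follows from (P2) and (P4).
\end{proof}

Parts (1) and (2) will often be used without comment.

\subsection{Bases and the Tits cone}
Suppose that $M$ admits all reflections. A sequence of reflections gives a tuple together with a basis $(\beta_1,\dots,\beta_\theta)$ of $\Z^\theta$, called a \emph{base}. The reflection $R_i$ replaces $\beta_j$ by $\beta_j-a_{ij}\beta_i$, where $a_{ii}=2$. The members of bases are the real roots. Each real root is positive or negative in each base, and $R_i$ changes the sign of $\pm\beta_i$ only.

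The \emph{chamber} of a base is the set of linear forms $f$ on $\R^\theta$ with all $f(\beta_i)\geq0$. The Tits cone $T$ is the union of the chambers, and the \emph{wall} of a real root $\beta$ is $\beta^\perp$. The following facts are standard; compare \cite{CMW}.
\begin{enumerate}
\item[(T1)] $f\in T$ if and only if $f$ is negative on only finitely many positive real roots. Hence $T$ is convex, and a compact subset of its interior meets only finitely many walls.
\item[(T2)] If $f\in T$ vanishes on only finitely many real roots, then $f$ is an interior point of $T$.
\end{enumerate}
For (T1), reflect repeatedly at a member of the base on which $f$ is negative. For (T2), apply the same procedure to a form close to $f$. It stays among the finitely many chambers containing $f$.

\section{Roots and coideal subalgebras}

In this section we define roots for an arbitrary tuple and prove our two tools. A \emph{Hopf algebra} will mean a connected $\N^\theta$-graded Hopf algebra in $\HH$ with finite-dimensional components.

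\subsection{The Nichols algebra of a subspace}
The character $\ch R=\sum_\gamma[R(\gamma)]e^\gamma$ of a Hopf algebra $R$ has coefficients in the commutative Grothendieck ring of $\C$. By induction on the degree, it factors uniquely as $\prod_\ell\chi_\ell$. Here $\ell$ runs over the rays in $\R_{\geq0}^\theta$, and $\chi_\ell$ is supported on $\ell$ with constant term $1$. For a cone $U$, put $\chi_U=\prod_{\ell\subseteq U}\chi_\ell$.

\begin{lemma}\label{half}
For every linear form $f$, the series $\chi_{\{f>0\}}$ is the character of a graded left coideal subalgebra of $R$. For every subspace $U\subseteq\R^\theta$, the series $\chi_U$ is the character of a Hopf algebra which is a graded subobject of $R$.
\end{lemma}

\begin{proof}
Let $\prec$ be a total order on the group $\Z^\theta$. Put
\[
E(\gamma)=\bigcap_{\eta\prec0}\ker\Delta_{\gamma-\eta,\eta},\qquad
E'(\gamma)=\bigcap_{\eta\succ0}\ker\Delta_{\eta,\gamma-\eta}.
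\]
Then $E$ is a left coideal subalgebra supported in degrees $\succeq0$, and $E'$ is supported in degrees $\preceq0$. Filter $R(\gamma)$ by $F_\eta=\bigcap_{\eta'\prec\eta}\ker\Delta_{\gamma-\eta',\eta'}$. By coassociativity, $\Delta_{\gamma-\eta,\eta}$ embeds the $\eta$-th graded piece in $E(\gamma-\eta)\ot E'(\eta)$.

In the coproduct of $E(\gamma-\eta)E'(\eta)$, the right tensorands have degrees $\zeta+\eta-\zeta'$ with $\zeta\succeq0\succeq\zeta'$. Such a degree is $\succeq\eta$, with equality only for $\zeta=\zeta'=0$. So multiplication is inverse to the embedding. Therefore $\ch R=\ch E\cdot\ch E'$, and $\ch E$ is the product of the $\chi_\ell$ with $\ell\succ0$.

For the first claim, order lexicographically by $f$, then by $-|\cdot|$, then by the coordinates. If we use $|\cdot|$ in place of $-|\cdot|$, then $\ch E=\chi_{\{f\geq0\}}$, and $E$ is defined by the condition that all right tensorands have $f\geq0$. Let $R'$ be the part of $E$ with degrees in $\ker f$. The components of $\Delta$ with both degrees in $\ker f$ define a coassociative algebra morphism $R'\to R'\ot R'$. Thus $R'$ is a Hopf algebra with character $\chi_{\ker f}$. Iterating gives the claim for any $U$.
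\end{proof}

A \emph{graded family} $N$ consists of pairs $(Y,\gamma)$ with $Y\in\C$ simple and $0\neq\gamma\in\N^\theta$, finitely many for each $\gamma$. Its Nichols algebra $\B(N)$ is graded by $\deg Y=\gamma$.

\begin{prop}\label{family}
For every Hopf algebra $R$ there is a graded family $N$, unique up to isomorphism, with $\ch R=\ch\B(N)$. Its members of degree $\gamma$ depend only on the coefficients of $\ch R$ in degrees $\leq\gamma$.
\end{prop}

\begin{proof}
The class of $\B(N)(\gamma)$ is the sum of the members of degree $\gamma$ and a term depending on members of smaller degree. This proves uniqueness and the last assertion. It also shows that it suffices to find, for each $n$, a family which works in total degrees $\leq n$.

Put $Q(R)=R^+/(R^+)^2$. Among all Hopf algebras with the given character, choose $R$ with $\dim Q(R)_{\leq n}$ maximal. The associated graded Hopf algebra for the powers of $R^+$ is generated by the primitive subobject $Q(R)$. Extend a graded composition series of $Q(R)$ multiplicatively, and take the associated graded again. We obtain a pre-Nichols algebra $R'$ of the family $N$ of factors of $Q(R)$, with $\ch R'=\ch R$.

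Suppose that $R'\to\B(N)$ has a kernel in degrees $\leq n$. Its lowest component is primitive, so the primitive part $P(R')$ satisfies $\dim P(R')_{\leq n}>\dim Q(R)_{\leq n}$. Let $R''$ be the associated graded of $R'$ for the filtration by kernels of iterated reduced coproducts. Then $\ch R''=\ch R$, and $P(R')$ embeds in $Q(R'')$. This contradicts maximality.
\end{proof}

The composition series argument also shows that, for $V\in\C$ with semisimplification $V^{\rm ss}$,
\begin{equation}\label{ss}
\dim\B(V^{\rm ss})(n)\leq\dim\B(V)(n).
\end{equation}

\begin{definition}
Let $R=\B(M)$. For a subspace $U$, let $N_U$ be the graded family with $\ch\B(N_U)=\chi_U$. A \emph{positive root} of $M$ is a member $(Y,\gamma)$ of $N_{\R\gamma}$. The pairs $(Y^*,-\gamma)$ are the \emph{negative roots}.
\end{definition}

\begin{lemma}\label{roots}
Let $U\subseteq\R^\theta$ be a subspace.
\begin{enumerate}
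\item[(1)] $\dim\B(N_U)(\gamma)\leq\dim\B(M)(\gamma)$ for all $\gamma$.
\item[(2)] Let $\gamma\in U$, and suppose that every $\eta\in U\cap\N^\theta$ with $\eta\leq\gamma$ lies in $\R\gamma$. Then the members of $N_U$ of degree $\gamma$ are the positive roots of degree $\gamma$.
\item[(3)] The roots of $M_J$ are the roots of $M$ with degree in $\Z^J$. For $j\notin J$, the roots of degree $\gamma\in\alpha_j+\N^J$ are the factors of $L_j(\gamma)$.
\item[(4)] Let $(Y_1,\gamma_1),\dots,(Y_r,\gamma_r)$ be members of $N_U$ with linearly independent degrees. If $(Z,\eta)$ is a positive root of $(Y_1,\dots,Y_r)$, then $(Z,\sum\eta_i\gamma_i)$ is a root of $M$.
\item[(5)] Suppose that $M$ admits all reflections. Then the tuple at any base, graded by that base, has the same roots as $M$. The families $N_U$ computed at two bases agree unless $U$ contains a real root with different signs in them.
\end{enumerate}
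\end{lemma}

\begin{proof}
Parts (1) and (2) follow from Lemma~\ref{half} and Proposition~\ref{family}. For (3), we have $\ch\B(M_J)=\chi_{\R^J}$. By (P1), $\ch K_J$ is the product of the remaining $\chi_\ell$. Now compare coefficients of $e^\gamma$.

(4) Put $\gamma=\sum\eta_i\gamma_i$. Enlarge $(Y_1,\dots,Y_r)$ to a tuple $M'$ by adding all other members of $N_U$ of total degree $\leq|\gamma|$. Let $p$ be the linear map sending the basis vector of each component of $M'$ to its degree, and let $U'=p^{-1}(\R\gamma)$. Since $p$ maps positive rays to rays, it maps the series $\chi_{U'}$ of $M'$ to $\chi_{\R\gamma}$, up to total degree $|\gamma|$. By uniqueness, it maps the family $N_{U'}$ of $M'$ to $N_{\R\gamma}$ in this range. By (2) and (3), $(Z,\eta)$ is a member of $N_{U'}$.

(5) By (P2), $R_i$ replaces the term $\ch\B(M_i)$ by $\ch\B(M_i^*)$ on the opposite ray and keeps all other $\chi_\ell$. Also $M_i^{**}\cong M_i$. Finally, $N_U$ is determined by the positive roots in $U$, counted with multiplicity.
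\end{proof}

In the setting of (5), each real root $\beta$ is the degree of exactly one root $(M_\beta,\beta)$. If $\G(M)$ is finite, there are no other roots, by (P3). A line parallel to a real root $\beta$ contains only finitely many degrees of roots. Indeed, every root is positive or negative both in a base containing $\beta$ and in its reflection containing $-\beta$.

\subsection{Generators of coideal subalgebras}

\begin{prop}\label{antichain}
Let $E\subseteq\B(M)$ be a graded left coideal subalgebra and $Q=E^+/(E^+)^2$. Let $\gamma_1,\dots,\gamma_r$ be pairwise incomparable, and let $Y_k$ be a factor of $Q(\gamma_k)$. If $M$ is subexponential, then so is $(Y_1,\dots,Y_r)$.
\end{prop}

\begin{proof}
Put $X=\bigoplus_kE(\gamma_k)$ and $V=\bigoplus_kQ(\gamma_k)$. Let $\pi:E\to V$ be the projection and $\partial=(\id\ot\pi)\Delta:E\to\B(M)\ot V$. Writing $m$ for multiplication, we have $\pi m=\pi\ot\varepsilon+\varepsilon\ot\pi$. Therefore
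\[
\partial m=(m\ot\id)(\id\ot\partial)+(m\ot\id)(\id\ot c_{V,E})(\partial\ot\id).
\]
Since the degrees are incomparable, $\partial|_X=1\ot\pi$. Hence $\partial(X^n)\subseteq X^{n-1}\ot V$. Iterating gives a morphism $X^n\to V^{\ot n}$. By the displayed rule, its composite with multiplication $X^{\ot n}\to X^n$ is $\pi^{\ot n}$ followed by the quantum symmetrizer of $V$. Thus $\dim\B(V)(n)\leq\dim X^n$. Since $X^n$ lies in total degrees $\leq n\max_k|\gamma_k|$, the claim follows from \eqref{ss}.
\end{proof}

\subsection{A criterion for exponential growth}

\begin{prop}\label{star}
If a component of $M$ is adjacent to $80$ other components, then $\B(M)$ has exponential growth.
\end{prop}

\begin{proof}
Consider a tuple $(V,W_1,\dots,W_n)$ with $n\geq80$ and all $W_i\sim V$, graded by $\alpha_0,\dots,\alpha_n$. We construct a much larger tuple of the same kind. For $\sigma\subseteq\{1,\dots,n\}$ put $\alpha_\sigma=\sum_{i\in\sigma}\alpha_i$. Call $\sigma$ \emph{good} if some root of degree $\alpha_\sigma$ or $\alpha_\sigma+\alpha_0$ is adjacent to $V$.

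\emph{Step 1: there are many good sets.} The object $W_i$ and a simple quotient of $[V,W_i]_1$ together generate $V$. So there is a root $(Y,\alpha_i+s\alpha_0)$, $s\in\{0,1\}$, adjacent to at least $(n-1)/2$ of the $W_j$ with $j\neq i$. Let $W_j,W_k$ be two of them, and put $d_j=\id-c_{Y,W_j}c_{W_j,Y}\neq0$. Define $d_k$ likewise. In $\ad\B(W_j\oplus W_k)(Y)$, equation \eqref{YD} gives
\[
(\id\ot\partial_k)\,\partial_j\ad_k\,(\id\ot\ad_j)=(\id\ot d_k)(c_{W_k,W_j}\ot\id)(\id\ot d_j)
\]
on $W_k\ot W_j\ot Y$. Transpose the output $W_j$ on the right side. The result is $d_k(\id\ot\widehat d_j)$ composed with an invertible braiding, where $\widehat d_j:W_j^*\ot W_j\ot Y\to Y$ is the transpose of $d_j$. As $Y$ is simple, $\widehat d_j$ is surjective, so the right side is nonzero. Hence $\ad_k$ is nonzero on $W_k\ot[W_j,Y]_1$.

By Lemma~\ref{roots}(2), the roots $Y,W_j,W_k$ are members of the family attached to the span of their degrees. By Lemma~\ref{adj}(2) and Lemma~\ref{roots}(3),(4), there are roots of degrees $\alpha_{\{i,j\}}+s\alpha_0$ and $\alpha_{\{i,j,k\}}+s\alpha_0$ which together generate $W_k$. So $\{i,j\}$ or $\{i,j,k\}$ is good.

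This applies to at least $n(n-1)(n-3)/4\geq n^3/5$ ordered triples $(i,j,k)$. If $g_r$ is the number of good $r$-sets, then $2ng_2+6g_3\geq n^3/5$. Thus $g_2\geq n^2/20$ or $g_3\geq n^3/60$.

\emph{Step 2: the new tuple.} Under a random colouring with $r$ colours, an $r$-set receives all colours with probability $1/2$ for $r=2$ and $2/9$ for $r=3$. So for some $r\in\{2,3\}$ and some colouring of $\{1,\dots,n\}$, at least $40(n/40)^r$ good $r$-sets receive all colours. Let $U$ be the space of vectors whose coordinate sums over the colour classes are equal. Then $(V,\alpha_0)$ is a member of $N_U$.

Let $\sigma$ be one of these sets. The only nonzero elements of $U\cap\N^{n+1}$ strictly below $\alpha_\sigma+\alpha_0$ are $\alpha_0$ and $\alpha_\sigma$. The members of $N_U$ of degree $\alpha_\sigma$ are the roots of that degree; let $A$ be their sum. If $V\not\sim A$, then $V$ and $A$ contribute exactly $[V][A]$ in degree $\alpha_\sigma+\alpha_0$, both to $\ch\B(N_U)$ and to $\chi_U$. In that case the members of degree $\alpha_\sigma+\alpha_0$ are also the roots of that degree. In either case, $N_U$ has a member of degree $\alpha_\sigma$ or $\alpha_\sigma+\alpha_0$ adjacent to $V$.

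These members, together with $V$, form a new tuple with $n'/40\geq(n/40)^r$. Suppose that $V$ has total degree $1$ and the $W_i$ have total degrees $\leq d$. Then the new components have total degrees $\leq d'=rd+1$, and $d'+1\leq r(d+1)$.

\emph{Step 3: iteration.} Start with $n=80$ and $d=1$, and let $\rho$ be the product of the numbers $r$ used so far. Then $n\geq40\cdot2^\rho$ and $d<2\rho$. By Lemma~\ref{roots}(1), $\dim\B(M)_{\leq2\rho}\geq2^\rho$ for arbitrarily large $\rho$.
\end{proof}

\section{Existence of reflections and finiteness of subtuples}

In this section we prove Theorems~A and~B. Both reduce to statements about triples.

\subsection{Weights of a triple}\label{sec:triple}
Let $(V,W,M_3)$ be a subexponential tuple with $V\sim W$. Call an object \emph{active} if it is adjacent to $V$ or $W$, and assume that $M_3$ is active. Put $L=\ad\B(V\oplus W)(M_3)$ and $L_\mu=L(\alpha_3+\mu)$ for $\mu\in\N^2$. If $L_\mu\neq0$, we call $\mu$ a \emph{weight} of \emph{level} $|\mu|$. Distances are taken in the $\ell^1$-norm. Every nonzero weight is at distance one from a weight of the preceding level.

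\begin{lemma}\label{weights}
\leavevmode
\begin{enumerate}
\item[(1)] Let $\mu$ be a weight and $X$ active. Then $X$ is adjacent to a factor of some $L_\nu$ with $\|\nu-\mu\|\leq2$.
\item[(2)] Each level contains at most $400$ weights.
\item[(3)] Let $(X,\beta)$ be a positive root of $(V,W)$ with $\beta$ primitive in $\Z^2$. If $Y$ is a factor of $L_\nu$ and $|\nu|<|\beta|$, then the factors of $[X,Y]_t$ are factors of $L_{\nu+t\beta}$. In particular, if $X$ is active and $\mu$ is a weight with $|\mu|+2<|\beta|$, there is a weight within distance $2$ of $\mu+\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One of $V,W$ acts nontrivially into $L_\mu$ if $\mu\neq0$, or out of $L_\mu$ if $\mu=0$. It is therefore generated by factors within distance one of $\mu$. One of these factors is adjacent to the other object among $V,W$. By Lemma~\ref{adj}(4), the factors within distance two of $\mu$ generate both $V$ and $W$.

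(2) Otherwise some level contains $81$ weights whose first coordinates differ pairwise by at least $5$. By (1), choose an active factor $Y$ near the first weight, and a factor adjacent to $Y$ near each of the others. Their degrees are pairwise incomparable. Since $L$ is the object of indecomposables of $K_{\{1,2\}}$, this contradicts Propositions~\ref{antichain} and~\ref{star}.

(3) The vectors $\beta$ and $\alpha_3+\nu$ form a lattice basis of the plane $U$ they span. As $|\nu|<|\beta|$, both satisfy the hypothesis of Lemma~\ref{roots}(2). The first claim follows from Lemma~\ref{roots}(3),(4), and the second from (1).
\end{proof}

\subsection{Bounded Cartan entries}

\begin{thm}\label{thmA}
A connected subexponential tuple $M$ with $\theta\geq3$ admits all reflections. All entries of the Cartan graph $\G(M)$ have absolute value less than $4\cdot3^{800}$.
\end{thm}

\begin{proof}
Put $n=4\cdot3^{800}$. Any two adjacent components $V,W$ of $M$ extend to a triple as in Section~\ref{sec:triple}. By Lemma~\ref{adj}(5) and (P3), it suffices to prove $[V,W]_n=0$ for such a triple.

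Suppose that $[V,W]_n\neq0$. For $t<n$, the factors of $[V,W]_t$ and $[V,W]_{t+1}$ generate $V$. They then generate $W$ too, since $[V,W]_t$ is a quotient of $V^{\ot t}\ot W$.

Let $Y$ be an active factor of $L_\mu$, and let $|\mu|\leq t<n$. Then $Y$ is adjacent to a factor of $[V,W]_s$ for some $s\in\{t,t+1\}$. Put $\beta=s\alpha_1+\alpha_2$. By Lemmas~\ref{weights}(3) and~\ref{adj}(3), $\mu+\beta$ is a weight, and $L_{\mu+\beta}$ or $L_{\mu+2\beta}$ has an active factor.

Start with $\mu_0=0$ and apply this repeatedly with $t=|\mu|$. We obtain weights $\mu_0,\dots,\mu_{800}$ carrying active factors, with strictly increasing second coordinates and $|\mu_k|+2\leq2\cdot3^k$. Apply it once more to each $\mu_k$, now with $t=n-1-|\mu_k|$. This gives $801$ distinct weights of level $n$ or $n+1$, contrary to Lemma~\ref{weights}(2).
\end{proof}

\subsection{Proper subtuples}

\begin{prop}\label{pair}
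For a triple as in Section~\ref{sec:triple}, the Cartan graph $\G(V,W)$ is finite.
\end{prop}

\begin{proof}
Suppose that it is infinite. Alternating reflections give positive real roots $\beta_1=\alpha_1,\beta_2,\dots$ such that, with $\beta_0=-\alpha_2$,
\[
\beta_{k+1}=c_k\beta_k-\beta_{k-1},\qquad\det(\beta_k,\beta_{k+1})=1.
\]
The positive integers $c_k$ have a bound $c$ by Theorem~\ref{thmA}. The slopes increase, so $\beta_k/|\beta_k|$ tends to some $\xi$. Starting from $\alpha_2$, we obtain $\beta'_k$ and $\xi'$ in the same way. By Lemma~\ref{adj}(5), each $M_{\beta_k}$ is active, and any two consecutive ones generate $V$ and $W$. By Lemma~\ref{weights}(3), every level contains a weight.

Each base of $(V,W)$ extends to a base of the triple. By Lemma~\ref{roots}(3),(5), the weights computed there are a translate of the original weights. This has two consequences.
\begin{enumerate}
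\item[(a)] The weights lie in a translate of the positive cone of each base. So every limit direction of weights lies in $\R_{\geq0}\xi+\R_{\geq0}\xi'$.
\item[(b)] The level function $h_k=\det(\beta_k+\beta_{k+1},\cdot)$ of the base $\{-\beta_k,\beta_{k+1}\}$ takes each value on at most $400$ weights.
\end{enumerate}
Put $g=\det(\cdot,\xi)$. Then $g(\beta_k)>0$ for $k\geq1$. Every $\nu\in\N^2$ with $g(\nu)>0$ is a nonnegative integer combination of two consecutive $\beta_k$.

\emph{Case 1: $\xi=\xi'$ has irrational slope.} Then $g$ takes arbitrarily small positive values on $\N^2$, so $\inf_kg(\beta_k)=0$. Also $g(\beta_{k+1})\leq c\,g(\beta_k)$ for $k\geq2$. Choose $k$ with $0<h_k(\xi)<10^{-3}$. By (a), $h_k$ takes at most $n/1000+o(n)$ values on the weights of level $\leq n$. By (b), there are at most $0.4n+o(n)$ such weights, a contradiction.

For the other cases we need an estimate. We claim that there are constants $n_0,D$ such that
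\begin{equation}\label{neck}
\|\mu-\beta\|\leq D+|\mu|-|\beta|
\end{equation}
whenever $(X,\beta)$ is an active positive root of $(V,W)$, $\beta$ is primitive, $|\beta|>n_0+2$, and $\mu$ is a weight of level at least $|\beta|+n_0$.

Let $r$ be maximal such that, for every $d$, some level contains $r$ weights at mutual distances $>d$. Then $1\leq r\leq400$. Fix $d$ such that no level contains $r+1$ weights at mutual distances $>d$. Choose weights $\mu_1,\dots,\mu_r$ of a common level $n_0$ at mutual distances $>d+12$. Apply Lemma~\ref{weights}(3) to each $\mu_i$ and descend at most four levels. This gives weights of level $|\beta|+n_0-2$ within distance $6$ of the points $\mu_i+\beta$. By the choice of $d$, every weight of that level is within $d$ of one of them. Descending from $\mu$ to that level proves \eqref{neck}.

\emph{Case 2: $\xi=\xi'$ is proportional to a primitive vector $\delta\in\N^2$.} The vectors $\nu\in\N^2$ with $\det(\nu,\delta)=1$ form an infinite arithmetic progression, and each of them is some $\beta_k$. So \eqref{neck} shows that $\det(\cdot,\delta)$ is bounded on weights. On the other hand, an active factor of $L_\mu$ is adjacent to $M_{\beta_k}$ for arbitrarily large $k$. By Lemmas~\ref{weights}(3) and~\ref{adj}(3), $L_{\mu+\beta_k}$ or $L_{\mu+2\beta_k}$ then has an active factor. Each such step increases $\det(\cdot,\delta)$ by at least one, a contradiction.

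\emph{Case 3: $\xi\neq\xi'$.} Let $n=|\beta'_l|$ with $l$ large, and let $k$ be minimal with $|\beta_{k+1}|\geq0.6n$. We first find an active root whose degree $\beta$ satisfies $0.6n\leq|\beta|\leq1.8n$. If $|\beta_{k+1}|\leq1.8n$, take $\beta=\beta_{k+1}$. Otherwise two consecutive vectors $t\beta_k-\beta_{k-1}$, $0\leq t\leq c_k$, lie in this range. They are the degrees of the objects $[M_{\beta_k},M^*_{\beta_{k-1}}]_t$. The factors of these two objects generate $M_{\beta_k}$, so one of them is active. In both situations $\beta$ is primitive, and $\beta/|\beta|\to\xi$ as $l\to\infty$.

Write $\{\beta,\beta'_l\}=\{\gamma,\gamma'\}$ with $|\gamma|\leq|\gamma'|\leq1.8|\gamma|$. Let $\mu$ be a weight of level $|\gamma'|-|\gamma|+n_0+2$. By Lemma~\ref{weights}(3), there is a weight within distance $2$ of $\mu+\gamma$. Applying \eqref{neck} to this weight and to $\gamma'$ gives $\mu=\gamma'-\gamma+O(1)$. Hence $\mu/n$ has a limit point $\pm(a\xi-\xi')$ with $a\geq0.6$. This contradicts (a).
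\end{proof}

\begin{thm}\label{thmB}
Let $M$ be connected and subexponential with $\theta\geq3$. Then $\G(P_J)$ is finite for every iterated reflection $P$ of $M$ and every nonempty $J\subsetneq\I$.
\end{thm}

\begin{proof}
We use induction on $|J|$, for all $P$ at once. The case $|J|=1$ is trivial. Let $|J|\geq2$; we may assume $P=M$. Choose $i\in J$ and $z\notin J$ with $M_i\sim M_z$. Choose another $j\in J$, and put $J'=J\setminus\{i,j\}$.

Form $L_i,L_j,L_z$ relative to $J'$. They are finite-dimensional by induction and Lemma~\ref{roots}(3). By (P1), they form a subexponential tuple over $\B(M_{J'})\#H$. We have $L_i\sim L_z$, since the braiding restricts to the original one on the lowest components.

If $L_i\sim L_j$, then Proposition~\ref{pair} and (P3) show that the Hilbert series of $\B(L_i\oplus L_j)$ is a product over finitely many rays in $\R^2$. If $L_i\not\sim L_j$, this is clear. The same Hilbert series is obtained from the series $\chi_\ell$ of $M_J$ with $\ell\not\subseteq\R^{J'}$, by taking dimensions and projecting along $\R^{J'}$. The dimensions are nonnegative by Lemma~\ref{half}. So uniqueness of the factorization shows that the real roots of $M_J$ project into finitely many lines.

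Let $T_J$ be the Tits cone of $M_J$, and let $\Pi$ be the plane of forms on $\R^J$ vanishing on $\R^{J'}$. The walls cut $\Pi$ into finitely many sectors, so $T_J\cap\Pi$ is closed by (T1). The real roots vanishing on a nonzero form in $T_J$ are supported on a proper subset of a base. By induction and (T2), $T_J\setminus\{0\}$ is therefore open. As $\Pi\setminus\{0\}$ is connected and meets $T_J$, we get $\Pi\subseteq T_J$.

Apply (T1) to the form $\gamma\mapsto-\gamma_i-\gamma_j$. It shows that only finitely many positive real roots of $M_J$ lie outside $\R^{J'}$. By induction, only finitely many lie inside.
\end{proof}

\section{The Tits cone}

Throughout this section, $M$ is connected and subexponential, $\theta\geq3$, and $\G(M)$ is infinite. By Theorem~\ref{thmB}, a nonzero $f\in T$ vanishes on only finitely many real roots. So $-f\notin T$ by (T1), and $T^\circ=T\setminus\{0\}$ is an open convex cone by (T2). We show that it is a half-space under either hypothesis of Theorem~C.

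\subsection{A hyperbolic symmetry}
Until the end of Section~\ref{sec:periodic}, suppose that $\G(M)$ has finitely many points and is not affine. We will reach a contradiction.

Let $(\omega_i)$ be the basis dual to $(\alpha_i)$. If $T^\circ$ met every plane $\R\omega_1+\R\omega_j$, $j\neq1$, in a half-plane, its closure would contain $\theta-1$ independent lines, and it would be a half-space. So we may assume that $\Sigma=T^\circ\cap(\R\omega_1+\R\omega_2)$ is an open sector of angle less than $\pi$. Put $J=\{3,\dots,\theta\}$.

The chambers cut $\Sigma$ into infinitely many sectors. For each of them, choose a base whose chamber has that sector as a face. Exactly $\theta-2$ members of such a base lie in $\R^J$, which contains only finitely many real roots. Hence two of these bases have isomorphic tuples, the same orientation, and the same members in $\R^J$ at the same positions. Let $w\in SL(\Z^\theta)$ map one to the other. By Lemma~\ref{roots}(5),
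\[
(Y,\gamma)\text{ is a root}\iff(Y,w\gamma)\text{ is a root}.
\]
Also, $w$ permutes the bases and fixes $\R^J$ pointwise. It acts nontrivially on $\Sigma$ and preserves both boundary rays. So its two remaining eigenvalues are irrational numbers $\lambda>1$ and $\lambda^{-1}$. Let $\xi_+,\xi_-$ be the respective eigenvectors, chosen positive on $\Sigma$. Write
\[
\gamma\in x(\gamma)\xi_++y(\gamma)\xi_-+\R^J.
\]
For $\gamma\in\Z^\theta\setminus\R^J$, both $x(\gamma)$ and $y(\gamma)$ are nonzero. The walls of the roots $w^{\pm k}\alpha_1$ converge to $\xi_\pm^\perp$, so these two hyperplanes miss $T^\circ$ by (T1). Thus $\xi_+$ and $\xi_-$ have strictly positive coordinates in every base.

Since $\theta\geq3$, there is a $w$-invariant linear form $\phi$ with $\phi(\Z^\theta)=\Z$. It vanishes on $\xi_\pm$. We use the following terms.
\begin{itemize}
\item The \emph{height} of a root $(Y,\gamma)$ is $\phi(\gamma)$.
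\item A root is \emph{inner} if $x>0$ and $y>0$ on its degree.
\item A real root outside $\R^J$ is \emph{crossing} if its wall meets $\Sigma$, that is, if $xy<0$.
\item An object is now \emph{active} if it is adjacent to some $M_i$.
\end{itemize}
Roots are called adjacent if their objects are. Anything adjacent to a root is active.

\begin{lemma}\label{crossing}
The objects of the crossing roots generate all $M_i$, their degrees generate $\Z^\theta$, and their adjacency graph is connected.
\end{lemma}

\begin{proof}
Form $L_1,L_2$ relative to $J$. By Theorem~\ref{thmB}, every root supported on $J\cup\{1\}$ but not on $J$ is real. It vanishes on $\omega_2$, so it is crossing. This applies to the factors of $L_1$, and similarly to those of $L_2$.

Let $1,k_1,\dots,k_r$ be a path in the adjacency graph of $M$ with all $k_s\in J$. By Lemma~\ref{adj}(4) and induction, $\ad_{k_r}$ is nonzero on $L_1$, and the factors of $L_1$ generate $M_{k_r}$. The same holds for paths from $2$. Since $M$ is connected, the first two claims follow. It also follows that some factor of $L_1$ is adjacent to $M_2$, and that each crossing root is adjacent to a factor of $L_1$ or $L_2$.

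It remains to connect two factors of $L_1$ (or, likewise, of $L_2$) of degrees $\gamma$ and $\gamma+\alpha_k$. The Tits cone of $M_{J\cup\{1\}}$ is the whole space. By taking a chamber containing a generic form that vanishes on $\gamma$ and $\alpha_k$, we see that their plane is spanned by two members of a base. The corresponding pair is connected, since the plane contains three non-proportional roots. Neighbouring roots in this plane form, up to sign, a base of that pair, so they are adjacent. Finally, all roots between $\gamma$ and $\gamma+\alpha_k$ are crossing.
\end{proof}

\subsection{Sums of distant roots}

\begin{lemma}\label{sum}
Let $(Y,\mu)$ and $(X,\nu)$ be roots with $y(\mu)>0$ and $x(\nu)>0$, not both of height zero. Assume that $\phi(\mu)\phi(\nu)\leq0$, or that no crossing root has height zero. Then for all large $k$ and all $t\geq1$, the factors of $[X,Y]_t$ are roots of degree $\mu+tw^k\nu$, and those of $[Y,X]_t$ are roots of degree $t\mu+w^k\nu$. For fixed $t$ and large $k$, these roots are inner.
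\end{lemma}

\begin{proof}
The last assertion is clear. Let $U_k=\R\mu+\R w^k\nu$. A plane containing $\mu$ and infinitely many $w^k\nu$ would be $\R\xi_++\R\xi_-$, and then both heights would vanish. So $U_k$ is a plane for large $k$, and a vector not proportional to $\mu$ lies in only finitely many $U_k$. Likewise, a vector not proportional to $\nu$ lies in only finitely many $w^{-k}U_k$.

Let $C_j$ be the base $(w^j\alpha_i)_i$. There is $s$, independent of $k$, such that $\mu$ and $w^k\nu$ are positive in $C_j$ for $s\leq j\leq k-s$. Let $k$ be large. By Lemma~\ref{roots}(2), $(Y,\mu)$ is a member of $N_{U_k}$ computed at $C_s$, and $(X,w^k\nu)$ is a member of $N_{U_k}$ computed at $C_{k-s}$. By Lemma~\ref{roots}(4), it suffices to show that these two families agree.

Let $F$ be the finite set of real roots with different signs in $C_0$ and $C_1$. They are all crossing. If the families differ, Lemma~\ref{roots}(5) gives $\rho\in F$ and $s\leq j<k-s$ with $w^j\rho\in U_k$. This root changes sign between $C_j$ and $C_{j+1}$, so it is proportional to neither $\mu$ nor $w^k\nu$.

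Suppose that this happens for infinitely many $k$; we may take $\rho$ fixed. By the first paragraph, $j\to\infty$ and $k-j\to\infty$. Write $\rho=a\,w^{-j}\mu+b\,w^{k-j}\nu$. Comparing the coordinates $x$ and $y$ gives
\[
a\lambda^j\to y(\rho)/y(\mu),\qquad b\lambda^{k-j}\to x(\rho)/x(\nu).
\]
So $a,b\to0$, and eventually $ab<0$. Hence $\phi(\rho)=a\phi(\mu)+b\phi(\nu)$ is zero, which forces $\phi(\mu)\phi(\nu)>0$. This contradicts the assumption.
\end{proof}

\begin{lemma}\label{euclid}
There is an inner root $(Y,\mu)$ of height one such that $Y$ is adjacent to itself or to an inner root of height zero.
\end{lemma}

\begin{proof}
The proof is a Euclidean algorithm on heights. Let $\mathcal S$ be the set of pairs $(X,h)$, with $X$ active, such that $X$ occurs in an inner root of height $h$ and $X^*$ occurs in an inner root of height $-h$. Let $\mathcal S'$ consist of $\mathcal S$ and the pairs $(M_\beta,\phi(\beta))$ with $\beta$ crossing. Both sets are stable under $(X,h)\mapsto(X^*,-h)$. The adjacency graph of $\mathcal S'$ is connected by Lemma~\ref{crossing}.

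By (P4) and Lemma~\ref{roots}(3), the factors of $[Y^*,X^*]_t$ are dual to those of $[Y,X]_t$. An inner root can play either role in Lemma~\ref{sum}, and a crossing root can play one of them. This gives the following rule.
\begin{quote}
Let $(Y,h)\in\mathcal S$ and $(X,h')\in\mathcal S'$, with $hh'\leq0$ and $(h,h')\neq(0,0)$. Then $(Z,th+h')\in\mathcal S$ for every active factor $Z$ of $[Y,X]_t$, $t\geq1$.
\end{quote}
If $X\sim Y$, Lemma~\ref{adj}(3) provides such a $Z$ with $t\in\{1,2\}$, $Z\sim Y$ and $X\in\langle Y,Z\rangle$. We call it a \emph{reduction} of $X$ by $Y$. We dualize $X$ first if the sign condition requires it.

\emph{Step 1: $\mathcal S$ has a member of nonzero height.} Choose adjacent crossing roots $\beta,\beta'$, with signs such that $x>0$ on both. If some crossing root has height zero, Lemma~\ref{crossing} lets us choose them so that exactly one has height zero. Apply Lemma~\ref{sum} to $(-\beta,\beta')$ and to $(-\beta',\beta)$. With Lemma~\ref{adj}(3), this gives a member of $\mathcal S$ of height $\phi(\beta')-t\phi(\beta)$. If this height is zero, then no crossing root has height zero, and we reduce an adjacent crossing root by this member.

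Now fix $(Y,h)\in\mathcal S$ with $h>0$ minimal. Call a member of $\mathcal S'$ \emph{bad} if its height is not divisible by $h$.

\emph{Step 2: no bad member is adjacent to $Y$.} Otherwise a reduction by $Y$ gives a bad member $(X,h')$ of $\mathcal S$ adjacent to $Y$. Take one with $|h'|$ minimal and $h'<0$. Then $|h'|>h$, so $|h'+th|<|h'|$ for $t=1,2$. A further reduction contradicts minimality.

\emph{Step 3: $h=1$.} Otherwise some crossing root is bad. Take a shortest path $Y=X_0,X_1,\dots,X_d$ in $\mathcal S'$ to a bad member. Then $d\geq2$, and $X_2\not\sim Y$. So a reduction of $X_1$ by $Y$ is still adjacent to $X_2$. After one or two reductions, we may assume that $X_1$ lies in $\mathcal S$ and has nonzero height. This height is divisible by $h$, by Step~2.

Dualize $X_2$ if necessary, and let $Z$ be a simple quotient of $[X_1,X_2]_1$. Since $X_1\in\langle X_2,Z\rangle$, we have $Z\sim Y$, so $Z$ gives a member of $\mathcal S$. If $d=2$, it is bad. If $d\geq3$, it is adjacent to $X_3$, since $X_2\in\langle X_1,Z\rangle$ and $X_3\not\sim X_1$. In both cases we obtain a shorter path, a contradiction.

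\emph{Step 4.} Repeated reductions give $(X,h')\in\mathcal S$ with $X\sim Y$ and $h'\in\{0,-1\}$. If $h'=-1$ and $Y\not\sim Y$, then a simple quotient of $[Y,X]_1$ is adjacent to $Y$ and has height zero.
\end{proof}

\subsection{Cartan graphs with finitely many points}\label{sec:periodic}

\begin{thm}\label{thmC1}
Let $M$ be connected and subexponential with $\theta\geq3$. If $\G(M)$ has finitely many points, then it is finite or affine.
\end{thm}

\begin{proof}
Suppose not, and take $Y$ as in Lemma~\ref{euclid}. Choose a crossing root $(X,\beta)$ with $X\sim Y$ and $\phi(\beta)\geq0$. Replacing $w$ by $w^{-1}$ if necessary, we may assume $x(\beta)>0>y(\beta)$.

\emph{Step 1: moving a root.} Let $(Y,\mu)$ be an inner root of height one. Apply Lemma~\ref{sum} to $(X^*,-\beta)$ and $(Y,\mu)$, and translate by $w^{-l}$. For large $l$ and all $t$, the factors of $[X^*,Y]_t$ are then roots of degree $\mu-tw^{-l}\beta$. These degrees lie on a line parallel to a real root. So there is a largest $m\geq1$ with $Y_1=[X^*,Y]_m\neq0$.

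By (P2), $Y_1$ is simple and $[X,Y_1]_m\cong Y$. The inner root $(Y_1,\mu-mw^{-l}\beta)$ has height $1-m\phi(\beta)$, so Lemma~\ref{sum} applies to it and $(X,\beta)$. Hence, for $l$ large and then $k$ large,
\begin{equation}\label{move}
(Y,\ \mu-mw^{-l}\beta+mw^k\beta)\quad\text{is an inner root of height one.}
\end{equation}

\emph{Step 2: choosing a base.} As $k$ varies, the $y$-coordinates $b$ of the roots \eqref{move} take infinitely many values in a compact subset of $(0,\infty)$. The hyperplanes $(mx(\beta)\xi_+-b\xi_-)^\perp$ meet a fixed compact subset of $\Sigma$, so they are not all walls. Fix an inner root $(Y,\mu_*)$ of height one such that
\[
\eta=mx(\beta)\xi_+-y(\mu_*)\xi_-
\]
is not proportional to a real root. Then $\eta^\perp$ meets the interior of a chamber. In the corresponding base $C$, the vector $\eta$ has coordinates of both signs.

\emph{Step 3: building a star.} We construct inner roots of height one with object $Y$, whose degrees are positive and pairwise incomparable in $C$. Given $r\geq0$ such roots, apply \eqref{move} to all of them with the same $l$ and $k$, and adjoin $(Y,w^{-k}\mu_*)$. The differences between the old degrees are unchanged. Their differences from the new degree are $\lambda^k(\eta+o(1))$. All degrees are positive for large $k$, since $\xi_\pm$ have positive coordinates. So we obtain $r+1$ such roots.

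When $r=80$, we perform the step once more but adjoin $(Y',w^{-k}\mu')$ instead. Here $(Y',\mu')$ is a root of height one with $Y'\sim Y$ and $y(\mu')$ sufficiently close to $y(\mu_*)$. If $Y\sim Y$, take $(Y,\mu_*)$. Otherwise Lemma~\ref{euclid} gives an inner root $(X_0,\nu)$ of height zero adjacent to $Y$. Then take for $Y'$ a simple quotient of $[X_0,Y]_1$, and $\mu'=\mu_*+w^j\nu$ with $j$ large. We have $Y'\sim Y$ because $X_0\in\langle Y,Y'\rangle$.

By Lemma~\ref{half}, the Nichols algebra of the tuple at $C$ has a left coideal subalgebra $E$ with character $\chi_{\{\phi>0\}}$. In a degree $\gamma$ of height one, $(E^+)^2$ vanishes and the factors of $E(\gamma)$ are the positive roots of degree $\gamma$. Our $81$ roots now contradict Propositions~\ref{antichain} and~\ref{star}.
\end{proof}

\subsection{Cartan graphs of rank at least ten}
We use two classification results.
\begin{itemize}
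\item The real roots of an indecomposable finite Cartan graph of rank $r\geq9$ form a set of type $A_r$, $B_r$, or $D_r\cup\{\pm2\epsilon_1,\dots,\pm2\epsilon_k\}$ with $0\leq k\leq r$ \cite[Theorem~1.1 and Section~3]{CH}. We call these sets \emph{classical}.
\item A connected Coxeter diagram with at least six vertices, all of whose proper subdiagrams are positive definite, is positive semidefinite. This is Lann\'er's theorem; see \cite[Sections~6.8 and~6.9]{Hu}.
\end{itemize}

A classical set of rank at least five determines its standard scalar product. It is the unique one that is invariant under all linear automorphisms of the set and gives most roots squared length $2$. Each base of a classical set is a base of type $A$, $B$, $C$ or $D$. Two members of a base are adjacent exactly when their sum is a root. So the adjacency graph is the Dynkin graph, possibly with an extra edge joining the two fork ends in type $D$. A connected subset of at least five members spans a classical set whose standard scalar product is the restricted one.

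\begin{thm}\label{thmC2}
If $M$ is connected and subexponential with $\theta\geq10$, then $\G(M)$ is finite or affine.
\end{thm}

\begin{proof}
Assume that $\G(M)$ is infinite, and fix a base $C=(\beta_i)$. Every connected $J\subsetneq\I$ lies in a connected subset of size $\theta-1\geq9$. By Theorem~\ref{thmB}, if $|J|\geq5$ the span of the $\beta_j$, $j\in J$, carries a standard scalar product $q_J$. These products are compatible with inclusions.

Define a symmetric form $q_C$ as follows. If $j,k$ are equal or adjacent, put $q_C(\beta_j,\beta_k)=q_J(\beta_j,\beta_k)$, where $J\ni j,k$ is connected of size five. Two choices of $J$ have a connected union of size at most $9<\theta$, so this is well defined. Otherwise put $q_C(\beta_j,\beta_k)=0$. Then $q_C$ restricts to every $q_J$.

Let $C'$ be the $i$-th reflection of $C$. We claim that $q_{C'}=q_C$. Let $J$ be connected of size five. Either $J\cup\{i\}$ is connected, and the reflection preserves the span of the corresponding members, or the members indexed by $J$ are untouched. In both cases the two forms agree on the span of the $\beta_j$, $j\in J$. So they agree on $(\beta_j,\beta_k)$ whenever $\{j,k\}$ or $\{i,j,k\}$ is connected. In the remaining case one index, say $k$, is distinct from and not adjacent to both $i$ and $j$. This persists after the reflection, so both forms give zero.

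Thus $q=q_C$ does not depend on $C$. The Gram matrix of a base is integral, and up to rescaling it is the matrix of a connected Coxeter diagram. Its proper principal submatrices are positive definite, so $q$ is positive semidefinite. There are infinitely many real roots, all with $q(\beta,\beta)\leq4$, so $q$ is not definite. Its radical is therefore spanned by a vector $\delta$ with positive integer coordinates, and the real roots lie in finitely many cosets of $\Z\delta$. By (T1), $T^\circ$ contains the half-space $\{f: f(\delta)>0\}$, and so it equals this half-space.
\end{proof}

\section{Applications}\label{sec:app}

\begin{cor}
Let $H$ be finite-dimensional, and let $M$ be a connected tuple with $\theta\geq3$. Then $\B(M)$ has exponential growth, unless $M$ admits all reflections and $\G(M)$ is a finite or affine Cartan graph. In particular, this holds in ${}^G_G\mathcal{YD}^\Phi$ for every finite group $G$ and every normalized $3$-cocycle $\Phi$.
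\end{cor}

\begin{proof}
The category $\C$ is the center of a finite tensor category, so it has finitely many simple objects up to isomorphism. Apply Theorems~\ref{thmA} and~\ref{thmC1}.
\end{proof}

\begin{cor}
Let $H$ be arbitrary, and let $M$ be connected with $\theta\geq2$. Suppose that $M$ does not admit all reflections, or that $\G(M)$ is infinite. Then $\B(M_1\oplus\dots\oplus M_\theta\oplus Z)$ has exponential growth for every simple $Z\in\C$ adjacent to some $M_i$.
\end{cor}

\begin{proof}
Apply Theorems~\ref{thmA} and~\ref{thmB} to the enlarged tuple.
\end{proof}

This applies to the non-diagonal tuple of type $A_2^{(1)}$ in \cite[Section~9]{LL}. For instance, repeating any one of its three components produces exponential growth.

\begin{rmk}\upshape
The affine case cannot be omitted from Theorem~C in any rank. Let $(a_{ij})$ be of type $A^{(1)}_{\theta-1}$, and take the diagonal braiding $q_{ij}=q^{a_{ij}}$. For an indeterminate $q$, the Nichols algebra has the Hilbert series of the enveloping algebra of the positive part of the affine Lie algebra \cite[Chapter~33]{Lu}. Its coefficients are therefore $e^{O(\sqrt n)}$. The ranks of the quantum symmetrizers can only drop under specialization. Taking $q$ to be a root of unity of odd order at least five, we obtain a subexponential tuple over a finite abelian group whose Cartan graph is standard of type $A^{(1)}_{\theta-1}$.
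\end{rmk}

\end{document}
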